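\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mypara}[1]{\medskip\noindent{\sffamily\bfseries #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\rst}{\rho_{\mathrm{st}}}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Stable Approximation Scheme for the\\
Dynamic Broadcast Range-Assignment Problem in $\Reals^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in $\Reals^1$, one of which is a source, and let $\alpha>1$ be a
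constant. The broadcast range-assignment problem asks for ranges $\rho(p)$ that allow a message
from the source to be relayed to all points, at minimum cost $\sum_{p\in P}\rho(p)^\alpha$.
De~Berg, Sadhukhan and Spieksma proved that, for any fixed $\eps>0$, a $(1+\eps)$-approximation
can be maintained under insertions and deletions with $O((1/\eps)^{1/(\alpha-1)})$ range changes
and $O(n\log n)$ time per update, and that this number of changes is asymptotically optimal.
Their algorithm rests on a structure theorem for optimal solutions and on a data structure that
maintains an exact optimum.

We give a short, self-contained proof of their result.
\begin{itemize}
\item The structure theorem is replaced by one inequality, which is read off from the point where
      the paths to the two ends of $P$ separate.
\item The data structure is replaced by $O(1/\eps)$ sweeps over the points. For fixed $\eps$ this
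      also lowers the update time to $O(n)$.
\end{itemize}
A brief appendix recovers the $O(n\log n)$ bound with a constant that does not depend on $\eps$.
\end{abstract}

\section{Introduction}

\mypara{The broadcast range-assignment problem.}
Let $P$ be a set of $n$ points, modeling wireless devices, with a designated \emph{source} $s\in P$.
A \emph{range assignment} $\rho$ gives each point $p\in P$ a range $\rho(p)\geq 0$. Its
\emph{communication graph} has a directed edge $(p,q)$ whenever $|pq|\leq\rho(p)$. The assignment
is \emph{feasible} if all points are reachable from $s$ in this graph or, equivalently, if the graph
contains a spanning arborescence rooted at $s$, called a \emph{broadcast tree}. We want a feasible
assignment minimizing $\cost_\alpha(\rho):=\sum_{p\in P}\rho(p)^\alpha$, where the
\emph{distance-power gradient} $\alpha>1$ is a constant. We write $\opt$ for the minimum cost.

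The problem is {\sc np}-hard in the plane~\cite{CCPRV}, but it has polynomial-time algorithms in
$\Reals^1$~\cite{CKK,CDS}, the fastest of which take $O(n^2)$ time~\cite{ABK,DDN}. Caragiannis
\emph{et al.}~\cite{CKK} showed that optimal solutions in $\Reals^1$ have a special structure:
a single point transmits across the source, and all other transmissions form chains of
consecutive points.

\medskip
An online version, in which ranges can only grow, was studied by De~Berg, Markovic and
Umboh~\cite{BMU}. De~Berg, Sadhukhan and Spieksma~\cite{BSS} introduced the dynamic version, in
which points other than $s$ are inserted and deleted and only a few ranges may change each time.
Their main result is an approximation scheme in $\Reals^1$ whose number of changes is
asymptotically optimal. (They also obtain results on the circle, in the plane, and for very few
changes, which we do not revisit.) Their proof, the only one we are aware of, has three parts.
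It takes the structure theorem from~\cite{CKK}. It then maintains an exact optimum in $n$
augmented search trees, using bulk updates and a case analysis on the location of the new point.
Finally, it turns this optimum into a stable solution.

\mypara{Our contribution.}
We work in the framework of~\cite{BSS}. A point that is not in the current set is considered to
have range zero. An algorithm that restores a feasible assignment after each insertion or deletion
is \emph{$k$-stable} if no update makes it change more than $k$ ranges.

\begin{definition}[\cite{BSS}]
A \emph{stable approximation scheme (SAS)} takes a fixed parameter $\eps>0$, maintains a feasible
assignment of cost at most $(1+\eps)\cdot\opt$, and is $k(\eps)$-stable for some $k(\eps)$ that is
independent of $P$.
\end{definition}

We reprove the main result of~\cite{BSS} without the structure theorem and without computing an
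optimal solution.
\begin{itemize}
\item In Section~\ref{sec:approx} we bound $\opt$ from below by an explicit function of one point
      and one range. To minimize this function approximately it suffices to try $O(1/\eps)$ ranges,
      each in a single sweep.
\item In Section~\ref{sec:sas} we turn any such point and range into a stable solution. This gives
      a SAS with $k(\eps)=O((1/\eps)^{1/(\alpha-1)})$ that needs only the sorted list of points and
      takes $O(n/\eps)$ time per update. We also prove the matching lower bound on $k(\eps)$,
      without a case distinction.
\end{itemize}
Since $\eps$ is fixed, our update time is within the $O(n\log n)$ bound of~\cite{BSS}. That bound
happens to be uniform in $\eps$. Appendix~\ref{app:uniform}, which is needed for nothing else,
obtains this uniformity as well.

Several ingredients come from earlier work. The function we minimize is the cost formula that
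Ataei \emph{et al.}~\cite[Corollary~1]{ABK} derive from the structure theorem. We bound it directly,
by splitting a tree into three paths, as is customary for Steiner trees with three terminals.
Rounding to multiples of a small fraction of an estimate of the optimum is a classical
technique~\cite{IK}. The idea of switching off only a few long hops, the estimate for the remaining
short hops, and the lower-bound instance are all from~\cite{BSS}.

\section{Approximating the optimal cost in $\Reals^1$}
\label{sec:approx}

Let $a$ and $b$ be the leftmost and rightmost points of $P$. A \emph{gap} is a closed interval $e$
between two consecutive points of $P$. Its \emph{weight} is $|e|^\alpha$, and its \emph{owner} is
its endpoint nearer to $s$. For $u,v\in P$, let $w(u,v)$ be the total weight of the gaps between
$u$ and $v$, and put $W:=w(a,b)$.

\subsection{A lower bound on the cost of an optimal solution}

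\begin{observation}\label{obs:path}
If $\pi$ is a simple path from $u$ to $v$ in the communication graph of $\rho$, then
$\sum_{z\in\pi\setminus\{v\}}\rho(z)^\alpha\geq w(u,v)$.
\end{observation}
\begin{proof}
An edge $(z,z')$ satisfies $\rho(z)^\alpha\geq|zz'|^\alpha\geq w(z,z')$, because $t\mapsto t^\alpha$
is superadditive. Every gap between $u$ and $v$ lies between the endpoints of some edge of $\pi$.
\end{proof}

The \emph{standard assignment} $\rst$ gives each point the length of the longest gap it owns, or
zero if it owns none. It is feasible and costs at most $W$. Applying Observation~\ref{obs:path} to
paths from $s$ to $a$ and to $b$, we get the factor-2 estimate of~\cite{BMU}:
\begin{equation}\label{eq:W}
W/2\ \leq\ \max\bigl(w(a,s),w(s,b)\bigr)\ \leq\ \opt\ \leq\ W .
\end{equation}

For $p\in P$ and $\lambda\geq0$, let $x$ and $y$ be the leftmost and rightmost points of $P$ in the
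interval $I(p,\lambda):=[p-\lambda,p+\lambda]$, and define
\[
F(p,\lambda)\ :=\ w(s,p)+\lambda^\alpha+w(a,x)+w(y,b).
\]
The last two terms add up to the weight of the gaps not contained in $I(p,\lambda)$, so their sum
does not increase with $\lambda$. The next lemma is all we need to know about optimal solutions.

\begin{lemma}\label{lem:three-paths}
There is a pair $(p,\lambda)$ with $F(p,\lambda)\leq\opt$.
\end{lemma}
\begin{proof}
Take an optimal assignment $\rho$ and any broadcast tree for it. Let $p$ be the lowest common
ancestor of $a$ and $b$ in this tree, and let $\lambda:=\rho(p)$. Let $a'$ be the child of $p$ on the
path to $a$, with $a':=p$ if $p=a$, and define $b'$ in the same way. Both $a'$ and $b'$ lie in
$I(p,\lambda)$, so $a\leq x\leq a'$ and $b'\leq y\leq b$.

Consider the tree paths from $s$ to $p$, from $a'$ to $a$, and from $b'$ to $b$, each without its
last point. The first consists of proper ancestors of $p$. The other two, when non-empty, lie in
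the subtrees of different children of $p$. Hence they are pairwise disjoint and avoid $p$, and
Observation~\ref{obs:path} gives
\[
\opt\ \geq\ w(s,p)+\lambda^\alpha+w(a,a')+w(b',b)\ \geq\ F(p,\lambda). \qedhere
\]
\end{proof}

\subsection{An efficient search algorithm}

Instead of minimizing $F$ exactly, we guess the term $\lambda^\alpha$ up to a small fraction of $W$.

\begin{lemma}\label{lem:search}
Given $P$ in sorted order and an integer $m\geq1$, we can find a pair $(p,\lambda)$ with
$F(p,\lambda)\leq(1+2/m)\cdot\opt$ in $O(mn)$ time.\footnote{Arithmetic on real numbers, including
raising to the power $\alpha$, takes unit time. The roots in the proof can be avoided: test
$|pz|^\alpha\leq iW/m$ instead of $|pz|\leq\lambda_i$, and replace the range of the selected pair by
$\max(|px|,|py|)$, which does not increase $F$.}
\end{lemma}
\begin{proof}
Let $\lambda_i:=(iW/m)^{1/\alpha}$ for $0\leq i\leq m$. We evaluate $F(p,\lambda_i)$ for all $p$ and
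$i$, and return the best pair. After computing the prefix sums $w(a,z)$ for all $z\in P$, this takes
$O(n)$ time for each $i$: as $p$ moves from left to right, so do $x$ and $y$.

Now let $(p,\lambda)$ be the pair from Lemma~\ref{lem:three-paths}. Then
$\lambda^\alpha\leq\opt\leq W$, so there is a smallest $i$ with $\lambda_i\geq\lambda$. Replacing
$\lambda$ by $\lambda_i$ increases the term $\lambda^\alpha$ by at most $W/m$ and increases no other
term. By~\eqref{eq:W} we thus have $F(p,\lambda_i)\leq\opt+W/m\leq(1+2/m)\cdot\opt$.
\end{proof}

\section{A stable approximation scheme in $\Reals^1$}
\label{sec:sas}

Fix an integer $k\geq1$. From an arbitrary pair $(p,\lambda)$ we construct an assignment $\rho_k$,
as follows.
\begin{itemize}
\item \emph{Drop} every gap that is contained in $I(p,\lambda)$, is longer than $\lambda/k$, and does
      not lie between $s$ and $p$. \emph{Keep} all other gaps.
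\item Give each point the length of the longest kept gap it owns, or zero if there is none. Then
      raise the range of $p$ to $\lambda$ if it is smaller than that.
\end{itemize}
This takes $O(n)$ time, regardless of $k$.

To see that $\rho_k$ is feasible, note that each kept gap yields an edge from its owner to its other
endpoint. The gaps between $s$ and $p$ are kept, so $p$ is reachable, and hence so are all points in
$I(p,\lambda)$. For any other point $z\neq s$, the gap between $z$ and its neighbor in the direction
of $s$ is not contained in $I(p,\lambda)$, so it is kept. Thus $z$ is reachable, by induction on the
distance from $s$.

We first analyze the stability of $\rho_k$.

\begin{lemma}\label{lem:stability}
Let $q\notin P$. Construct $\rho_k$ for $P$ from any pair, and for $P\cup\{q\}$ from any pair. Then
the two assignments differ in at most $4k+2$ points.
\end{lemma}
\begin{proof}
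The dropped gaps are longer than $\lambda/k$ and have disjoint interiors within an interval of length
$2\lambda$, so there are at most $2k-1$ of them. Only their owners and $p$ can have a non-standard
range. Hence each of the two assignments differs from the standard assignment of its own point set
in at most $2k$ points. The two standard assignments differ in at most two points, namely $q$ and
its neighbor in the direction of $s$, since all other points own the same gaps in both sets.
\end{proof}

Next we bound its cost.

\begin{lemma}\label{lem:cost}
For any pair $(p,\lambda)$ we have
$\cost_\alpha(\rho_k)\leq\bigl(1+2/k^{\alpha-1}\bigr)\cdot F(p,\lambda)$.
\end{lemma}
\begin{proof}
The cost is at most $\lambda^\alpha$ plus the weight of the kept gaps. The value $F(p,\lambda)$ pays
for $\lambda^\alpha$, for the gaps between $s$ and $p$, and for the gaps not contained in
$I(p,\lambda)$. The remaining kept gaps $e$ have length at most $\lambda/k$ and total length at most
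$2\lambda$, so their weight is
\[
\sum_e |e|^{\alpha-1}\cdot|e|\ \leq\ \Bigl(\frac{\lambda}{k}\Bigr)^{\alpha-1}\cdot2\lambda
\ =\ \frac{2\lambda^\alpha}{k^{\alpha-1}}\ \leq\ \frac{2}{k^{\alpha-1}}\cdot F(p,\lambda). \qedhere
\]
\end{proof}

Putting the lemmas together gives the main theorem. We may assume that $\eps\leq1$.

\begin{theorem}\label{thm:sas}
For every $\alpha>1$, the dynamic broadcast range-assignment problem in $\Reals^1$ admits a SAS with
$k(\eps)=O((1/\eps)^{1/(\alpha-1)})$. It handles an insertion or deletion in $O(n/\eps)$ time, where
$n$ is the current number of points. Alternatively, it can be implemented in $O(n\log n)$ time per
update, with a constant independent of $\eps$.
\end{theorem}
\begin{proof}
Set $m:=\lceil6/\eps\rceil$ and $k:=\lceil(6/\eps)^{1/(\alpha-1)}\rceil$, and keep $P$ in a sorted
list. After each update, find a pair $(p,\lambda)$ with Lemma~\ref{lem:search} and switch to the
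assignment $\rho_k$ constructed from it. This takes $O(n/\eps)$ time. By Lemma~\ref{lem:stability},
insertions and deletions change at most $4k+2$ ranges. By Lemmas~\ref{lem:search}
and~\ref{lem:cost}, the cost is at most $(1+\eps/3)^2\cdot\opt\leq(1+\eps)\cdot\opt$. For the
alternative time bound, find the pair with Lemma~\ref{lem:exact} of Appendix~\ref{app:uniform}
instead.
\end{proof}

Finally, we show that the stability parameter cannot be improved.

\begin{theorem}\label{thm:lb}
For every $\alpha>1$, every SAS for the dynamic broadcast range-assignment problem in $\Reals^1$ has
$k(\eps)=\Omega((1/\eps)^{1/(\alpha-1)})$.
\end{theorem}
\begin{proof}
Let $\eps\leq\min(1/4,\,2^{\alpha-1}-1)$ and $N:=\lfloor(4\eps)^{-1/(\alpha-1)}\rfloor$. Starting from
$s=0$, insert the points $1,\ldots,N$, so that $\opt\leq N$. In the solution of the SAS, take a simple
path from $0$ to $N$, and let $h$ be its number of edges. The edge lengths sum to at least $N$, so by
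convexity the solution costs at least $h(N/h)^\alpha=N(N/h)^{\alpha-1}$. It also costs at most
$(1+\eps)N\leq2^{\alpha-1}N$. Hence $h\geq N/2$, and so at least $N/2$ points have range at least~1.

Now insert the point $-N$. Giving range $N$ to the source shows that $\opt\leq N^\alpha$. In the new
solution some point has range at least $N$, in order to reach $-N$, and at least $N/2-k(\eps)-1$
other points still have range at least~1. Since $\eps N^{\alpha-1}\leq1/4$, we get
\[
N^\alpha+N/2-k(\eps)-1\ \leq\ (1+\eps)N^\alpha\ \leq\ N^\alpha+N/4 ,
\]
and therefore $k(\eps)\geq N/4-1$.
\end{proof}

\section{Concluding remarks}

We gave a direct proof that the problem in $\Reals^1$ has a SAS with an asymptotically optimal
stability parameter. The proof is short because Lemmas~\ref{lem:stability} and~\ref{lem:cost} hold
for every pair $(p,\lambda)$. The pair can therefore be chosen afresh, and only approximately, after
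each update. It would be interesting to know whether $F$ can be minimized exactly in $O(n\log n)$
time from scratch. This would make the appendix unnecessary, and it would improve on the $O(n^2)$
algorithms for the static problem.

\appendix
\section{An update time that does not depend on $\eps$}
\label{app:uniform}

Here we use one search tree per point, as in~\cite{BSS}. Our trees store gaps rather than candidate
solutions, so no bulk updates or case analysis are needed. We rely on one textbook fact: in a
balanced search tree, fields that can be computed in $O(1)$ time from a node and its children can be
maintained in $O(\log n)$ time per insertion or deletion~\cite[Chapter~14]{CLRS}.

\begin{lemma}\label{lem:exact}
A pair minimizing $F$, and hence satisfying $F(p,\lambda)\leq\opt$, can be maintained in $O(n\log n)$
time per update of $P$.
\end{lemma}
\begin{proof}
Fix $p$, and let the \emph{key} $d(e)$ of a gap $e$ be the distance from $p$ to the farther endpoint
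of $e$. Then
\[
F(p,\lambda)\ =\ w(s,p)+W+\lambda^\alpha-\sum_{e:\,d(e)\leq\lambda}|e|^\alpha .
\]
So, apart from the pair $(s,0)$, we only need to consider pairs in which $\lambda$ is a key. If
$e_1,e_2,\ldots$ are the gaps sorted by key, then the best such pair for $p$ has value $w(s,p)+W+M$,
where
\[
M\ :=\ \min_j\Bigl(d(e_j)^\alpha-\sum_{i\leq j}|e_i|^\alpha\Bigr).
\]
(Ties are harmless: among equal keys, the last gives both the smallest and the correct value.)

Store the gaps in this order in the leaves of a balanced tree. A node $\nu$ stores the total weight
$S(\nu)$ of the gaps below it, and the minimum $M(\nu)$ defined as above for these gaps alone,
together with a key attaining it. If $\nu$ has left child $\nu_1$ and right child $\nu_2$, then
\[
S(\nu)=S(\nu_1)+S(\nu_2)\qquad\text{and}\qquad
M(\nu)=\min\bigl(M(\nu_1),\,M(\nu_2)-S(\nu_1)\bigr).
\]
An update of $P$ creates or destroys at most three gaps and changes no other key, so it takes
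$O(\log n)$ time per tree. The tree of an inserted point is built in $O(n\log n)$ time, and that of
a deleted point is discarded. We then compute $W$ and all values $w(s,p)$ in $O(n)$ time, and compare
the best pairs of the $n$ trees with $(s,0)$. The winner has value at most $\opt$ by
Lemma~\ref{lem:three-paths}.
\end{proof}

\end{document}
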